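\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
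\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bGamma}{\boldsymbol{\Gamma}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\RB}{R_{\mathrm{OPT}}}
\newcommand{\LI}{\cL_{\mathrm{ISLDA}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\title{Sparse linear discriminant analysis by iterated thresholding:\\
minimax rates and the exact condition for asymptotic optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classification rules in genetic and medical studies are often built from far fewer subjects than variables. For two normal classes with a sparse mean difference and a sparse covariance matrix, Shao, Wang, Deng and Wang gave sufficient conditions for a thresholding rule to be asymptotically optimal, meaning that the ratio of its misclassification rate to the Bayes rate tends to one. We propose an iterated thresholding rule that needs no knowledge of the sparsity parameters, and we prove a lower bound for all rules, linear or not. Provided that the dimension is large enough, the two bounds match when the covariance matrix is exactly sparse, and also when it is approximately sparse with a polynomially growing radius. They yield a necessary and sufficient condition for asymptotic optimality, which can hold while the usual spectral norm bound for covariance estimation diverges. For covariance matrices with rows in an $\ell_h$ ball, this condition is necessary for all radii if $h<1/2$, and we show that this is no longer true if $h>1/2$.
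\end{abstract}

\section{Introduction}\label{sec1}

Suppose that a subject is to be assigned to one of two classes, $N_p(\bmu_1,\bSigma)$ and $N_p(\bmu_2,\bSigma)$, with the help of a training sample of size $n$. The best rule is linear with direction $\bbeta=\bSigma^{-1}\bdelta$, where $\bdelta=\bmu_1-\bmu_2$. In applications such as gene expression studies, $p$ is much larger than $n$, and the classical linear discriminant analysis (LDA) is then no better than a guess \citep{BL04}. Some structure has to be assumed, and one would like to know exactly how much is needed.

\citet{SWDW} assumed that $\bdelta$ and the rows of $\bSigma$ are sparse. Their sparse LDA (SLDA) combines a thresholded mean difference with the thresholded covariance matrix of \citet{BL08}. Their main result, Theorem~3, gives conditions under which the ratio of the misclassification rate of the SLDA to that of the best rule tends to one. These conditions make the covariance estimator consistent in the spectral norm, at a rate that \citet{CZ12} showed to be minimax over a range of sparsity levels. \citet{LQ} extended the SLDA to many classes, again with sufficient conditions. Another line of work assumes that $\bbeta$ itself is sparse; see \citet{CL11}, \citet{FFT} and \citet{MZY}. In that model \citet{CZ19} found the minimax excess risk when the Mahalanobis distance $\Delta_p$ is bounded, and found it up to a factor $\exp\{o(\Delta_p^2)\}$ when $\Delta_p\to\infty$. This does not settle the model of \citet{SWDW}, in which a fixed fraction of $\|\bbeta\|^2$ may be spread evenly over more than $n$ components. To our knowledge, neither the minimax rate nor the exact condition for asymptotic optimality has been found for that model.

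The purpose of this paper is to find them. Consider the simplest case, where $\bdelta$ has at most $D$ nonzero components, each row of $\bSigma$ has at most $C$ nonzero elements, and $\Delta_p\le M$. We show that the minimax order of the logarithm of the ratio of the two misclassification rates is
\begin{equation}\label{intro}
\min\Bigl\{M^2,\ \frac{D\log p+M^2C\log p+M^2C^2\log(CD)}{n}\Bigr\}.
\end{equation}
In comparison, the result for the SLDA requires $M^4C^2\log p=o(n)$. Besides the lower power of $M$, note that $C^2$ is not multiplied by $\log p$ in (\ref{intro}). When $\log p$ is a power of $n$, this is a polynomial gain over what a spectral norm bound for the whole covariance matrix can give. The reason is that $\bSigma$ only has to be applied to a short sequence of sparse vectors. We obtain corresponding results under the approximate sparsity conditions of \citet{SWDW}.

Several ingredients are borrowed. Solving a linear system through sparse approximate matrix--vector products is familiar from adaptive wavelet methods \citep{CDD}. Elementwise thresholding is combined with groupwise thresholding in doubly sparse regression \citep{LZY}, and \citet{DM} threshold covariances below the universal level. One of our three least favorable priors is adapted from \citet{CZ12}, and the term it produces is related to the rate for a linear functional of a sparse vector \citep{CLow,CCT}. Reductions from classification to the estimation of a direction appear in \citet{ASW} and \citet{CZ19}. We need a different reduction, because our covariance matrices may be so far apart that the corresponding distributions of a new observation are nearly singular.

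Section~\ref{sec2} contains the notation and a bound for linear rules. The proposed rule and the main results are in Section~\ref{sec3}, with a discussion of some special cases. Section~\ref{sec4} shows that the side conditions in our sharp results cannot be dropped. Proofs are collected in Section~\ref{sec5}.

\section{The optimal rule and linear rules}\label{sec2}

The training sample $\bX$ consists of $n_1$ observations from $N_p(\bmu_1,\bSigma)$ and $n_2$ from $N_p(\bmu_2,\bSigma)$, all independent. Limits are taken as $n=n_1+n_2\to\infty$, with $n_1/n$ tending to a number in $(0,1)$. We assume throughout that
\begin{equation}\label{condp}
L=\log p\to\infty\qquad\text{and}\qquad \lambda=\sqrt{L/n}\to0 .
\end{equation}
For a rule $T$, let $R_T(\bX)$ be the average of its two error probabilities given $\bX$. The optimal rule assigns $\bx$ to class 1 when $\bbeta'(\bx-\bar\bmu)\ge0$, where $\bar\bmu=(\bmu_1+\bmu_2)/2$. Its misclassification rate is $\RB=\Phi(-\Delta_p/2)$, where $\Delta_p^2=\bdelta'\bSigma^{-1}\bdelta$ and $\Phi$ is the standard normal distribution function. We assess $T$ by
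\[
\cL_T=\log\{R_T(\bX)/\RB\}\ge0 .
\]
When $\cL_T$ is small, it is equivalent to $R_T(\bX)/\RB-1$. When it is large, it measures the loss in the error exponent.

Fix $c_0>1$ and $h,g\in[0,1)$. The regularity conditions of \citet{SWDW} are
\begin{equation}\label{reg}
c_0^{-1}\bI\le\bSigma\le c_0\bI,\qquad c_0^{-1}\le\max_j\delta_j^2\le c_0 .
\end{equation}
Let $\Theta$ be the set of all $\theta=(\bmu_1,\bmu_2,\bSigma)$ that satisfy (\ref{reg}) and
\begin{equation}\label{sparse}
C_{h,p}=\max_j\sum_{l=1}^p|\sigma_{jl}|^h\le C,\qquad
D_{g,p}=\sum_{j=1}^p|\delta_j|^{2g}\le D,\qquad \Delta_p\le M,
\end{equation}
where $0^0=0$. The radii $C$, $D$ and $M$ may depend on $n$ in any way, subject to
\[
C\ge4,\qquad D\ge4,\qquad 2\le M^2\le c_0^2D .
\]
The upper bound on $M$ loses nothing, since (\ref{reg}) gives $\Delta_p^2\le c_0^2D_{g,p}$.

We write $\|\cdot\|$ for the Euclidean and spectral norms. The letters $K$ and $c$ denote positive constants that may change from line to line. They, and the constants implied by $\lesssim$ and $\asymp$, do not depend on $n,p,C,D,M$ or $\theta$. Inequalities are asserted for large $n$.

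\begin{definition}
(i) A rule $T$ is \emph{asymptotically optimal on} $\Theta$ if $\sup_\Theta P_\theta(\cL_T>\eps)\to0$ for every $\eps>0$.
(ii) A sequence $r_n$ is the \emph{minimax rate} if some rule satisfies $\sup_\Theta P_\theta(\cL_T>Kr_n)\to0$, while every rule satisfies $\sup_\Theta P_\theta(\cL_T>cr_n)\ge1/5$.
\end{definition}

Part (i) is the definition of \citet{SWDW}, required along every sequence of parameters in $\Theta$. Their Theorem~3 states that $R_{\mathrm{SLDA}}(\bX)=\Phi(-[1+O_P(b_n)]\Delta_p/2)$ if $b_n\to0$, for an explicit sequence
\begin{equation}\label{bn}
b_n\ge\max\bigl\{d_n,\ a_n^{1-g}D_{g,p}^{1/2}/\Delta_p\bigr\},\qquad d_n=C_{h,p}\lambda^{1-h},
\end{equation}
where $a_n$ is a threshold with $a_n/\lambda\to\infty$. Thus $\cL_{\mathrm{SLDA}}=O_P(\Delta_p^2b_n)$, and their condition for asymptotic optimality is $\Delta_p^2b_n\to0$.

It is classical that the excess error of a linear rule is locally quadratic in the errors of its coefficients \citep{Efron}. The following global form is convenient.

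\begin{lemma}\label{lem1}
Let $T$ assign $\bx$ to class 1 when $\hat\bbeta'(\bx-\hat\bmu)\ge0$. Put $z=\hat\bbeta'(\hat\bmu-\bar\bmu)/(\hat\bbeta'\bSigma\hat\bbeta)^{1/2}$, with $z=0$ if $\hat\bbeta=\bzero$. Under (\ref{reg}),
\[
\cL_T\lesssim\min\{\Delta_p^2,\|\hat\bbeta-\bbeta\|^2\}+\Delta_p^2z^2 .
\]
\end{lemma}

\section{Iterated sparse linear discriminant analysis}\label{sec3}

Put $\bB=\bI-\bSigma/c_0$ and $\rho=1-c_0^{-2}$. Then $\|\bB\|\le\rho$ and $\bbeta=c_0^{-1}\sum_{t\ge0}\bB^t\bdelta$. We estimate the terms of this series one after another.

Let $N=\min(n_1,n_2)$, and keep $N$ observations from each class. Let $\hat\bdelta$ and $\bar\bx$ be the difference and the average of the two sample means. Orthonormal contrasts within the classes give $2N-2$ vectors $\by_i\sim N_p(\bzero,\bSigma)$, and $\hat\bdelta,\bar\bx,\by_1,\by_2,\ldots$ are independent. Define
\[
t_*=\Bigl\lceil\frac{\log\lambda}{\log\rho}\Bigr\rceil,\qquad
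m_t=\Bigl\lfloor\frac{N}{2t^2}\Bigr\rfloor,\qquad
\lambda_0=A\sqrt{\frac LN},\qquad
\lambda_t=A\sqrt{\frac{tL}{m_t}}\quad(1\le t\le t_*),
\]
where $A\ge1$ is a sufficiently large constant depending only on $c_0$. By (\ref{condp}), $\lambda^2\le\lambda_t^2\lesssim t^3\lambda^2\to0$ uniformly in $1\le t\le t_*$. For each such $t$, let $\bS_t^{(1)}$ and $\bS_t^{(2)}$ be averages of $\by_i\by_i'$ over two batches of size $m_t$. All batches can be taken disjoint, since $\sum_t2m_t\le\pi^2N/6$.

Let $\eta_\tau(x)=\sign(x)(|x|-\tau)_+$ be soft thresholding, applied elementwise. A subscript $j\cJ$ on a matrix denotes its $j$th row restricted to the columns in $\cJ$. Start from $\bv_0=\eta_{2\lambda_0}(\hat\bdelta)$. For $t=1,\ldots,t_*$, write $\bv=\bv_{t-1}$ and $\cJ=\supp\bv$. If $\bv=\bzero$, set $\bv_t=\bzero$. Otherwise proceed as follows.

\begin{enumerate}
\item Select the rows
\[
\cI=\bigl\{j:\|\eta_{\tau^\circ}\{(\bS_t^{(1)})_{j\cJ}\}\|>2\lambda_t\bigr\},\qquad
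\tau^\circ=A\sqrt{\log(L|\cJ|)/m_t}.
\]
\item Let $\hat\bSigma$ equal $\eta_{\tau_t}(\bS_t^{(2)})$ on $\cI\times\cJ$ and zero elsewhere, where
\[
\tau_t=A\sqrt{t\log\{L|\cJ|(1+|\cI|)\}/m_t}.
\]
\item Let $\bw$ be the point nearest to $\hat\bSigma\bv$ in the box $\{\bw:\|\bw-\bS_t^{(2)}\bv\|_\infty\le2\lambda_t\|\bv\|\}$.
\item Let $\bv_t$ be the projection of $\bv-\bw/c_0$ on the Euclidean ball with center $\bzero$ and radius $\rho\|\bv\|$.
\end{enumerate}

The \emph{iterated sparse LDA} (ISLDA) assigns $\bx$ to class 1 if and only if
\[
\hat\bbeta'(\bx-\bar\bx)\ge0,\qquad \hat\bbeta=c_0^{-1}\sum_{t=0}^{t_*}\bv_t .
\]
It uses $c_0$, but none of $h,g,C,D,M$, and it takes $O(np^2)$ operations. In steps 1 and 2, the price $\log p$ of searching among all variables is paid once per row, and not once per element. The next lemma makes this precise. We use the effective sparsities
\[
k=C\lambda^{-h},\qquad s=D\lambda^{-2g}.
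\]

\begin{lemma}\label{lem2}
Let $\theta\in\Theta$ and $1\le t\le t_*$. Given $\bv=\bv_{t-1}\ne\bzero$, the following statements hold with conditional probability at least $1-KL^{-t}$.
\begin{itemize}
\item[(i)] $|\cI\cup\supp\bw|\le k|\cJ|$ and $\|\bw\|_1\le2c_0C\|\bv\|_1$.
\item[(ii)] $\|\bw-\bSigma\bv\|\lesssim\{C\tau_t^{1-h}+(C\lambda_t^{2-2h})^{1/(2-h)}\}\|\bv\|$.
\item[(iii)] $\|\bw-\bSigma\bv\|^2\lesssim C\lambda_t^{2-h}\|\bv\|\,\|\bv\|_1$.
\end{itemize}
\end{lemma}

Define $\omega_n=\omega_{1n}+\omega_{2n}$, where
\[
\omega_{1n}=\Bigl\{C\Bigl(\frac{\log p}{n}\Bigr)^{1-h}\Bigr\}^{2/(2-h)}=k^{2/(2-h)}\lambda^2,\qquad
\omega_{2n}=C^2\Bigl\{\frac{\log(CD)}{n}\Bigr\}^{1-h},
\]
and let
\begin{equation}\label{rn}
r_n^*=D\Bigl(\frac{\log p}{n}\Bigr)^{1-g}+M^2\omega_n=s\lambda^2+M^2\omega_n,\qquad r_n=\min(M^2,r_n^*).
\end{equation}
For $h=g=0$, $r_n$ is the quantity in (\ref{intro}).

\begin{thm}\label{thm1}
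Under (\ref{condp}), there is a constant $K$ such that
\[
\sup_{\theta\in\Theta}P_\theta(\LI>Kr_n)\to0 .
\]
In particular, if $r_n\to0$, then the ISLDA is asymptotically optimal on $\Theta$, and $R_{\mathrm{ISLDA}}(\bX)/\RB-1=O_P(r_n)$, whether or not $\Delta_p$ is bounded.
\end{thm}

\begin{remark}
Take $C$, $D$ and $M$ of the orders of $C_{h,p}$, $D_{g,p}$ and $\Delta_p$. Then $\log(CD)\lesssim L$, so that $\omega_n\lesssim k^2\lambda^2\asymp d_n^2$. By (\ref{bn}), $r_n\lesssim\Delta_p^2b_n^2$. Even this crude form of Theorem~\ref{thm1} replaces $b_n$ by $b_n^2$ in both the rate and the condition of \citet{SWDW}.
\end{remark}

We turn to lower bounds. A nonlinear rule might learn about $\bSigma$ from the observation that it is classifying. The next lemma shows that this is worth no more than one additional observation.

\begin{lemma}\label{lem3}
Let $\Theta_0$ be a finite set of parameters with $\bmu_1=-\bmu_2$, $\bI/2\le\bSigma\le2\bI$ and $\|\bbeta\|\ge M_0>0$. Suppose that the unit vectors $\bu_\theta=\bbeta/\|\bbeta\|$, $\theta\in\Theta_0$, have nonnegative inner products. Let $\bx^\circ\sim N_p(\bzero,\bSigma-\bI/4)$ be independent of $\bX$. For every rule $T$ and every $r>0$, there is an estimator $\hat\bu=\hat\bu(\bX,\bx^\circ)$ such that
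\[
P_\theta(M_0^2\|\hat\bu-\bu_\theta\|^2>Kr)\le P_\theta(\cL_T>r)+1/20,\qquad\theta\in\Theta_0,
\]
where $K$ is an absolute constant.
\end{lemma}

For the lower bound we assume that, for some constant $a>0$,
\begin{equation}\label{large}
p\ge(nM^2)^{1+a}.
\end{equation}
For bounded $M$, this is the assumption on $p$ made by \citet{CZ12}.

\begin{thm}\label{thm2}
Assume (\ref{condp}) and (\ref{large}), and fix $\gamma\in(0,1)$. There are constants $c,K>0$ such that, with
\[
\bar\omega_n=\min(1,\omega_n),\qquad
\kappa_n=\bigl[\min\{1,D^{1-\gamma}\bar\omega_n^{h/(1-h)}\}\bigr]^{K/\log C},
\]
every rule $T$ satisfies
\[
\sup_{\theta\in\Theta}P_\theta\bigl(\cL_T>c\{\min(M^2,s\lambda^2)+\kappa_nM^2\bar\omega_n\}\bigr)\ge1/5 .
\]
\end{thm}

Combining the two theorems gives our main result.

\begin{thm}\label{thm3}
Assume (\ref{condp}) and (\ref{large}).
\begin{itemize}
\item[(i)] Suppose that $h=0$, or that $C\ge n^{\epsilon}$, or that $D\ge n^{h+\epsilon}$, where $\epsilon>0$ is a constant. Then $r_n$ in (\ref{rn}) is the minimax rate, and the ISLDA attains it.
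\item[(ii)] Suppose that $h<1/2$, or that $\log M=O(\log C)$ (as is the case for bounded $M$), or that one of the conditions in (i) holds. Then a rule that is asymptotically optimal on $\Theta$ exists if and only if $r_n\to0$. In that case the ISLDA is such a rule.
\end{itemize}
\end{thm}

We now look at some special cases, always under (\ref{large}).

\begin{enumerate}
\item Let $h=g=0$. Asymptotic optimality is possible if and only if
\[
D\log p+M^2C\log p+M^2C^2\log(CD)=o(n).
\]
The three terms come from locating the mean effects, from locating the variables that matter only through their correlations, and from the accumulation of covariances that are too small to be detected individually.

\item Let $g=0$ and $\log p\asymp C\asymp D\asymp n^{\vartheta}$ with $0<\vartheta<1$. This is an ultra-high dimensional case discussed by \citet{SWDW}. Their sufficient conditions and the exact conditions given by Theorem~\ref{thm3} are as follows.
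\begin{center}
\begin{tabular}{lcc}
\hline
 & Sufficient for the SLDA & Necessary and sufficient\\
\hline
$M$ bounded & $\vartheta<(1-h)/(3-h)$ & $\vartheta<(1-h)/2$\\
$M^2\asymp\log p$ & $\vartheta<(1-h)/(5-h)$ & $\vartheta<(1-h)/3$\\
\hline
\end{tabular}
\end{center}
If $M$ is bounded and $(1-h)/(3-h)<\vartheta<(1-h)/2$, then the ISLDA is asymptotically optimal although the spectral norm rate $C\lambda^{1-h}$ diverges polynomially.

\item Part (i) of Theorem~\ref{thm3} does not require $r_n\to0$. When $M\to\infty$, it shows that the loss in the error exponent can be made $o_P(M^2)$ uniformly on $\Theta$ if and only if $\omega_n\to0$ and $s\lambda^2=o(M^2)$.
\end{enumerate}

\section{Extensions}\label{sec4}

Since $\bar\omega_n\ge n^{h-1}$, we always have
\begin{equation}\label{kappa}
\kappa_n\ge\bigl[\min\{1,D^{1-\gamma}/n^h\}\bigr]^{K/\log C}.
\end{equation}
Thus Theorems~\ref{thm1} and \ref{thm2} agree up to a factor $n^{o(1)}$ whenever $C\to\infty$. It is natural to ask whether Theorem~\ref{thm3} holds with no side condition at all. It does not, because a factor of the same form as (\ref{kappa}) is present in the upper bound.

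\begin{thm}\label{thm4}
Assume (\ref{condp}), $g=0$ and $h>0$. There are constants $c,K>0$ such that, with probability tending to one uniformly on $\Theta$,
\begin{equation}\label{refined}
\LI\le K\Bigl\{D\lambda^2+r_n^*\Bigl(\frac{D\log^2p}{n^h}\Bigr)^{c/\log C}\Bigr\}.
\end{equation}
In particular, let $p=n^3$, $C=4$ and $D=M^2=n^\vartheta$ with $0<\vartheta<h$, so that (\ref{large}) holds.
\begin{itemize}
\item[(i)] $\LI=O_P(n^{-\epsilon}r_n)$ uniformly on $\Theta$ for some $\epsilon>0$.
\item[(ii)] If $h>1/2$ and $\vartheta=1-h$, then the ISLDA is asymptotically optimal on $\Theta$, although $r_n\to\infty$.
\end{itemize}
\end{thm}

Hence $h=0$ is the only value for which $r_n$ is the minimax rate for all radii, and $1/2$ in Theorem~\ref{thm3}(ii) cannot be replaced by a larger number. We have not determined the exact rate outside the range of Theorem~\ref{thm3}(i), nor whether part (ii) holds without a side condition at $h=1/2$. When (\ref{large}) fails, we claim only the upper bounds.

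\section{Proofs}\label{sec5}

\begin{proof}[Proof of Lemma~\ref{lem1}]
Let $\varrho$ be the cosine of the angle between $\hat\bbeta$ and $\bbeta$ in the inner product defined by $\bSigma$, with $\varrho=0$ if $\hat\bbeta=\bzero$. Then
\[
R_T(\bX)=\tfrac12\Phi(-\varrho\Delta_p/2+z)+\tfrac12\Phi(-\varrho\Delta_p/2-z),
\]
and $1-\varrho\le2\min\{1,c_0\|\hat\bbeta-\bbeta\|^2/\Delta_p^2\}$. Let $H$ be the derivative of $\log\Phi$ at $-\Delta_p/2$. We have $H\le1+\Delta_p/2\lesssim\Delta_p$, because $\Delta_p\ge c_0^{-1}$. By the concavity of $\log\Phi$, $\Phi(-\Delta_p/2+x)\le\RB e^{Hx}$ for every real $x$. Therefore
\[
\cL_T\le H\Delta_p(1-\varrho)/2+\log\cosh(Hz)\le H\Delta_p(1-\varrho)/2+H^2z^2/2,
\]
and the result follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem2}]
Write $m=m_t$ and $\tau=\tau_t$, and note that $\tau^\circ\le\tau\le2\lambda_t$. The two batches are independent of $\bv$. For either batch matrix $\bS$ and fixed unit vectors $\ba_1,\ba_2$, Bernstein's inequality gives
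\begin{equation}\label{bern}
P\bigl(|\ba_1'(\bS-\bSigma)\ba_2|>K_0\sqrt{u/m}\bigr)\le4e^{-u},\qquad0<u\le m,
\end{equation}
where $K_0$ depends only on $c_0$. We use it only with $u\le4tL=o(m)$.

Let $\bZ=\bS_t^{(1)}-\bSigma$. We first show that, with probability at least $1-Kp^{-t}$,
\begin{equation}\label{screen}
\max_{j\le p}\|\eta_{\tau^\circ}(\bZ_{j\cJ})\|\le\lambda_t .
\end{equation}
The function $\|\eta_{\tau^\circ}(\cdot)\|$ is the distance to the cube $[-\tau^\circ,\tau^\circ]^{\cJ}$, so it is 1-Lipschitz. Regressing each observation on its $j$th component gives
\[
\bZ_{j\cJ}=(Z_{jj}/\sigma_{jj})\bSigma_{j\cJ}+\{(\sigma_{jj}+Z_{jj})/m\}^{1/2}\bxi,
\]
where $\bxi$ is centered normal with covariance matrix at most $c_0\bI$. Outside an event of probability $4p^{-2t}$, we have $|Z_{jj}|\le K_0\sqrt{2tL/m}\le c_0$, and then
\[
\|\eta_{\tau^\circ}(\bZ_{j\cJ})\|\le c_0^2K_0\sqrt{2tL/m}+\sqrt{2c_0/m}\,\|\eta_x(\bxi)\|,\qquad
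x^2=\frac{A^2\log(L|\cJ|)}{2c_0}.
\]
If $A\ge2c_0$, then $E\|\eta_x(\bxi)\|^2\le c_0|\cJ|e^{-x^2/(2c_0)}\le c_0$. By Gaussian concentration, $\|\eta_x(\bxi)\|\le\sqrt{c_0}+\sqrt{4c_0tL}$ outside an event of probability $p^{-2t}$. A union bound over $j$ proves (\ref{screen}) for large $A$.

The set $\cI$ is independent of $\bS_t^{(2)}$. Apply (\ref{bern}) with $u=t\log\{L|\cJ|(1+|\cI|)\}$ and with $u=2tL$. With probability at least $1-8L^{-t}$,
\begin{equation}\label{second}
\max_{j\in\cI,\,l\in\cJ}|(\bS_t^{(2)}-\bSigma)_{jl}|\le\tau,\qquad
\|(\bS_t^{(2)}-\bSigma)\bv\|_\infty\le\lambda_t\|\bv\| .
\end{equation}
From now on we assume (\ref{screen}) and (\ref{second}).

Let $\bE$ agree with $\hat\bSigma-\bSigma$ in the columns in $\cJ$ and vanish in the others. If $j\in\cI$, then soft thresholding and (\ref{second}) give $|E_{jl}|\le\min(|\sigma_{jl}|,2\tau)$. If $j\notin\cI$, then $\bE_{j\cJ}=\bZ_{j\cJ}-(\bS_t^{(1)})_{j\cJ}=-\bSigma_{j\cJ}$ is within distance $3\lambda_t$ of $[-2\tau^\circ,2\tau^\circ]^{\cJ}$. Hence, for all $j$ and $l$,
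\begin{equation}\label{E}
\|\eta_{2\tau}(\bE_{j\cJ})\|\le3\lambda_t,\qquad |E_{jl}|\le\min(|\sigma_{jl}|,7\lambda_t).
\end{equation}
The box in step 3 contains $\bSigma\bv$, and projection on it acts componentwise. Thus
\begin{equation}\label{clip}
|w_j-(\bSigma\bv)_j|\le\min\{|(\bE\bv)_j|,\ 3\lambda_t\|\bv\|\}.
\end{equation}

(i) Let $\cI^*=\{j:\|\bSigma_{j\cJ}\|>\lambda_t\}$. By (\ref{screen}), $\cI\subset\cI^*$. If $j\notin\cI^*$, then $(\hat\bSigma\bv)_j=0$ and $|(\bS_t^{(2)}\bv)_j|\le2\lambda_t\|\bv\|$, so $w_j=0$. Moreover, $|\cI^*|\lambda_t^h\le\sum_j\sum_{l\in\cJ}|\sigma_{jl}|^h\le C|\cJ|$, which gives the first claim. The second follows from $\|\bw\|_1\le\|\bSigma\bv\|_1+\|\bE\bv\|_1$ and $\sum_j|\sigma_{jl}|\le c_0C$.

(ii) A matrix whose elements are bounded in absolute value by $\min(|\sigma_{jl}|,\eps)$ has absolute row and column sums at most $C\eps^{1-h}$, and hence spectral norm at most $C\eps^{1-h}$. Thus $\|\bE-\eta_{2\tau}(\bE)\|\le C(2\tau)^{1-h}$. Write $\eta_{2\tau}(\bE)=\bE_1+\bE_2$, where $\bE_1$ holds the elements of absolute value at most $\eps$. Then $\|\bE_1\|\le C\eps^{1-h}$. The rows of $\bE_2$ have norm at most $3\lambda_t$, and each column has at most $C\eps^{-h}$ nonzero elements. The Cauchy--Schwarz inequality on the support of each row gives $\|\bE_2\bv\|^2\le9\lambda_t^2C\eps^{-h}\|\bv\|^2$. Take $\eps^{2-h}=\lambda_t^2/C$ and use (\ref{clip}).

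(iii) By (\ref{clip}) and (\ref{E}),
$\|\bw-\bSigma\bv\|^2\le3\lambda_t\|\bv\|\,\|\bE\bv\|_1\le3\lambda_tC(7\lambda_t)^{1-h}\|\bv\|\,\|\bv\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
With probability tending to one uniformly on $\Theta$, we have $\|\hat\bdelta-\bdelta\|_\infty\le\lambda_0$, and the conclusions of Lemma~\ref{lem2} hold at every step. We work on this event. The $j$th component of $\bv_0$ has absolute value at most $|\delta_j|I(|\delta_j|>\lambda)$, and it differs from $\delta_j$ by at most $\min(|\delta_j|,3\lambda_0)$. By (\ref{reg}) and (\ref{sparse}),
\[
\|\bv_0-\bdelta\|^2\lesssim s\lambda^2,\qquad|\supp\bv_0|\le s,\qquad\|\bv_0\|\lesssim M,\qquad\|\bv_0\|_1\lesssim D+s\lambda .
\]
Step 4, Lemma~\ref{lem2}(i) and the inequality $1+2C\le C^2$ give
\[
\|\bv_t\|\lesssim\rho^tM,\qquad|\supp\bv_t|\le s(1+k)^t,\qquad\|\bv_t\|_1\le C^{2t}\|\bv_0\|_1 .
\]

Let $\be_t=\bv_t-\bB\bv_{t-1}$. The ball in step 4 contains $\bB\bv_{t-1}$, so $\|\be_t\|\le\|\bw-\bSigma\bv_{t-1}\|$. Also,
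\[
\bSigma\hat\bbeta=\sum_{t=0}^{t_*}(\bv_t-\bB\bv_t)=\bv_0+\sum_{t=1}^{t_*}\be_t-\bB\bv_{t_*}.
\]
Since $\rho^{t_*}\le\lambda$, it follows that
\begin{equation}\label{sum}
\|\hat\bbeta-\bbeta\|\lesssim\sqrt s\,\lambda+M\lambda+\sum_{t=1}^{t_*}\|\be_t\| .
\end{equation}

We bound $\be_t$ in two ways. First, $\tau_t^2\lesssim t^4\{\log L+\log(sk)\}/n$. If $k>L^{(1-h)/4}$, then $\log L\lesssim\log(sk)$. Otherwise,
$C^2(n^{-1}\log L)^{1-h}=k^2\lambda^2(L^{-1}\log L)^{1-h}\lesssim\lambda^2\le\omega_{1n}$.
In both cases Lemma~\ref{lem2}(ii) gives
\begin{equation}\label{e1}
\|\be_t\|^2\lesssim t^4\rho^{t}M^2\bigl[\omega_{1n}+C^2\{n^{-1}\log(sk)\}^{1-h}\bigr].
\end{equation}
Second, Lemma~\ref{lem2}(iii) gives
\begin{equation}\label{e2}
\|\be_t\|^2\lesssim t^3\rho^tC^{2t}Mk\lambda^2\|\bv_0\|_1 .
\end{equation}
We claim that
\begin{equation}\label{e3}
\|\be_t\|^2\lesssim t^5\rho^tr_n^* .
\end{equation}
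If $h=g=0$, then $sk=CD$, and (\ref{e3}) follows from (\ref{e1}). Otherwise, note that $k\lambda^2\le\lambda^{h^2/2}\omega_{1n}$ if $h>0$, that $k\lambda^2\le C\lambda^{2g}s\lambda^2$ if $h=0$, and that $k\lambda^2\cdot s\lambda=C\lambda^{1-h}s\lambda^2$. Hence $k\lambda^2\|\bv_0\|_1\lesssim CD\lambda^{c_1}r_n^*$ for a constant $c_1>0$. Since $M\lesssim\sqrt D$, (\ref{e2}) yields
\[
\|\be_t\|^2\lesssim t^3\rho^t(CD)^{3t}\lambda^{c_1}r_n^* .
\]
This proves (\ref{e3}) when $(CD)^{3t}\lambda^{c_1}\le1$. For the remaining $t$, we have $\log(1/\lambda)\lesssim t\log(CD)$, so $\log(sk)\lesssim t\log(CD)$, and (\ref{e3}) follows from (\ref{e1}).

By (\ref{sum}) and (\ref{e3}), $\|\hat\bbeta-\bbeta\|^2\lesssim r_n^*$. Finally, $\bar\bx$ is independent of $\hat\bbeta$. Given $\hat\bbeta\ne\bzero$, the variable $z$ in Lemma~\ref{lem1} is therefore $N(0,1/(2N))$, and $|z|\le\lambda$ with probability tending to one. Lemma~\ref{lem1} gives $\LI\lesssim r_n+M^2\lambda^2\lesssim r_n$.
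\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem3}]
Code classes 1 and 2 by $+1$ and $-1$. Their densities relative to $N_p(\bzero,\bSigma)$ are $\exp(\pm\bbeta'\bx/2-\Delta_p^2/8)$. Hence, for $\bx\sim N_p(\bzero,\bSigma)$ independent of $\bX$,
\begin{equation}\label{excess}
R_T(\bX)-\RB=e^{-\Delta_p^2/8}E\bigl[\sinh(|\bbeta'\bx|/2)\,I\{T(\bx)\ne\sign\bbeta'\bx\}\mid\bX\bigr].
\end{equation}
Write $\bx=\bx^\circ+\bz$, where $\bz\sim N_p(\bzero,\bI/4)$ is independent of $(\bX,\bx^\circ)$. For a unit vector $\bu$, define
\[
Q(\bu)=E\bigl[\sinh(M_0|\bu'\bx|/2)\,I\{T(\bx)\ne\sign\bu'\bx\}\mid\bX,\bx^\circ\bigr].
\]
The distribution of $\bz$ is known, so $Q(\bu)$ is a statistic. Call $\bu\in\{\bu_\theta:\theta\in\Theta_0\}$ \emph{acceptable} if
\[
Q(\bu)\le80(e^r-1)/M_0\qquad\text{and}\qquad|\bu'\bx^\circ|\le10 .
\]
Let $\hat\bu$ be the first acceptable vector in a fixed ordering, or a fixed vector if there is none.

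We have $\RB\le e^{-\Delta_p^2/8}/\Delta_p$ and $\Delta_p\ge M_0/2$. On the event $\{\cL_T\le r\}$, (\ref{excess}) therefore gives $E\{Q(\bu_\theta)\mid\bX\}\le2(e^r-1)/M_0$. By the Markov and Chebyshev inequalities, the true $\bu_\theta$ fails to be acceptable with probability at most $P_\theta(\cL_T>r)+1/40+1/50$. It remains to show that any two acceptable vectors $\bu\neq\tilde\bu$ satisfy $M_0^2\|\bu-\tilde\bu\|^2\le Kr$.

Put $\zeta=\|\bu-\tilde\bu\|/2\le2^{-1/2}$, $V=(\bu+\tilde\bu)'\bx/2$ and $W=(\bu-\tilde\bu)'\bx/2$. Given $(\bX,\bx^\circ)$, the variables $V$ and $W$ are independent and normal. The mean of $V$ is in $[-10,10]$, and its variance is in $[1/8,1/4]$. The variance of $W$ is $\zeta^2/4$, and by symmetry we may assume that its mean is nonnegative. For $x\ge1$, the event $\{|V|\le\zeta/2,\ W\ge\zeta x\}$ thus has conditional probability at least $c\zeta e^{-4x^2}$. On this event $\bu'\bx\ge\zeta x/2$ and $\tilde\bu'\bx\le-\zeta x/2$, so $T(\bx)$ disagrees with one of the two signs. With $y=M_0\zeta$, we obtain
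\[
160(e^r-1)\ge M_0\{Q(\bu)+Q(\tilde\bu)\}\ge cye^{-4x^2}\sinh(xy/4).
\]
Taking $x=1$ gives $e^r\ge1+cy^2$. For $y\ge32$, taking $x=y/32$ gives $e^r\ge ce^{y^2/256}$. The first bound for bounded $y$ and the second for large $y$ give $r\ge cy^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Decreasing $\gamma$ strengthens the assertion, so assume that $\gamma\le a/4$. We may also assume that $D\le nM^2$ and $C\le n$. Indeed, $\Theta$ increases with the radii, and the asserted bound already has its largest possible order $M^2$ when $D=nM^2$ or $C=n$. Set
\[
q=\lfloor D/2\rfloor,\qquad M_1=M/(2c_0),\qquad G=\lfloor p/(2nM^2)\rfloor .
\]
Then $M_1^2\le q$, and $\log G\asymp L$ by (\ref{large}). In all constructions $\bmu_1=-\bmu_2=\bdelta/2$, the data are $(\bX,\bx^\circ)$, and unused components are independent $N(0,1)$.

We use Fano's inequality in the following form. For $\pi\in\{1,\ldots,G\}^d$, let $\bone_\pi\in\{0,1\}^{dG}$ indicate position $\pi_i$ in the $i$th of $d$ groups of size $G$. Suppose that the distributions indexed by $\pi$ all have Kullback--Leibler divergence at most $(d/16)\log G$ from a fixed distribution. Then every estimator $\hat\by$ satisfies
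\begin{equation}\label{fano}
\max_\pi P_\pi(\|\hat\by-\bone_\pi\|^2\ge d/4)\ge1/2 .
\end{equation}
To see this, round $\hat\by$ to the nearest $\bone_{\hat\pi}$. If $\|\hat\by-\bone_\pi\|^2<d/4$, then $\hat\pi$ is within Hamming distance $d/2$ of $\pi$. A ball of that radius has at most $2^dG^{d/2}$ points. Under the uniform prior, Fano's inequality bounds the probability of this event by $\{(d/16)\log G+\log2\}/\{d\log(\sqrt G/2)\}\le1/2$.

\medskip\noindent\emph{Step 1: the mean difference.}
Let $d=\lfloor\min(s,M^2/\lambda^2)/4\rfloor$, so that $1\le d\le nM^2$. Let $\eps=c\lambda$ with $c$ small. Take $\bSigma=\bI$, and let $\bdelta$ consist of one component equal to 1, $q$ components equal to $M_1/\sqrt q$, and the block $\eps\bone_\pi$. This uses at most $p$ components. Also $D_{g,p}\le1+q+d\eps^{2g}\le D$ and $\Delta_p^2=1+M_1^2+d\eps^2\le M^2$, so these parameters belong to $\Theta$. The divergence from the distribution with $\eps=0$ is $nd\eps^2/8\le(d/16)\log G$. The norm of $\bdelta$ does not depend on $\pi$. By (\ref{fano}), every estimator of $\bu_\theta=\bdelta/\|\bdelta\|$ has, for some $\pi$, squared error at least $d\eps^2/(4M^2)$ with probability at least $1/2$. Lemma~\ref{lem3} with $M_0=M_1$ gives
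\begin{equation}\label{meanlb}
\sup_\Theta P_\theta\bigl(\cL_T>c\min(M^2,s\lambda^2)\bigr)\ge1/5 .
\end{equation}

\medskip\noindent\emph{Step 2: spreading the discriminant direction.}
Let $d_0\ge1$, to be chosen later, and put $b=\lfloor C/2\rfloor$ and $\varsigma=(1-c_0^{-1})/8$. Let $\nu$ be the least nonnegative integer with $qb^\nu\ge d_0$. Form a forest with $q$ roots and levels $0,\ldots,\nu$. Each vertex at level $i-1$ has $b_i$ children, where $b_i=b$ for $i<\nu$ and $b_\nu=\lceil d_0/(qb^{\nu-1})\rceil\in[2,b]$. The vertices at level $\nu$ are called leaves, also when $\nu=0$. Their number $d$ satisfies $d_0\le d\le\max(q,2d_0)$, and the forest has at most $2d$ vertices.

Add one isolated vertex. Let $\bSigma_0$ be the matrix indexed by all these vertices with unit diagonal, with elements $\varsigma b_i^{-1/2}$ on the edges between levels $i-1$ and $i$, and with zeros elsewhere. The matrix $(\bSigma_0-\bI)/\varsigma$ is the sum of a partial isometry and its transpose, so $\|\bSigma_0-\bI\|\le2\varsigma$. Let $\bff_i$ be the indicator of level $i$, normalized to unit length. With $\bff_{-1}=\bff_{\nu+1}=\bzero$,
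\begin{equation}\label{tri}
(\bSigma_0-\bI)\bff_i=\varsigma(\bff_{i-1}+\bff_{i+1}).
\end{equation}
Let $\bdelta_0$ equal 1 at the isolated vertex and $M_1\bff_0$ on the forest, and put $\bbeta_0=\bSigma_0^{-1}\bdelta_0$. Then $\|\bbeta_0\|\asymp M$. On the span of the $\bff_i$'s, $\bSigma_0$ acts as a positive definite tridiagonal matrix with unit diagonal. Its determinant is at most one, and the corner element of its inverse is $(-\varsigma)^\nu$ divided by the determinant. Hence the restriction of $\bbeta_0$ to the leaves is $\zeta\bff_\nu$, where $|\zeta|\ge M_1\varsigma^\nu$.

Now append new components and take
\[
\bSigma=\begin{pmatrix}\bSigma_0&\bF'\\ \bF&\bI\end{pmatrix},\qquad
\bdelta=\begin{pmatrix}\bdelta_0\\ \bzero\end{pmatrix}.
\]
Here $\bF$ ranges over a finite family of matrices that vanish outside the columns of the leaves. We require that all row and column sums of $|F_{jl}|^h$ be at most $C/2$, and that $\|\bF\|\le\alpha\le\alpha_0$, where $\alpha_0\le\varsigma$ is a small constant. Then $\|\bSigma-\bI\|\le3\varsigma$, $C_{h,p}\le2+C/2\le C$, $D_{g,p}\le1+q\le D$ and $\Delta_p^2\le1+2M_1^2\le M^2$. Thus $\theta\in\Theta$.

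Block inversion gives $\bbeta=(\bbeta_1',-(\bF\bbeta_1)')'$, where $\bbeta_1=(\bSigma_0-\bF'\bF)^{-1}\bdelta_0$. Moreover, $\|\bbeta_1-\bbeta_0\|\lesssim\alpha^2\|\bbeta_0\|$ and
\[
\bF\bbeta_1=(\bI-\bF\bSigma_0^{-1}\bF')^{-1}\bF\bbeta_0=\zeta(\bI-\bF\bSigma_0^{-1}\bF')^{-1}\bF\bff_\nu .
\]
It follows that $\|\bbeta\|=\|\bbeta_0\|\{1+O(\alpha^2)\}$, and that the second block of $\bu_\theta$ is
\[
-\frac{\zeta}{\|\bbeta_0\|}(\bF\bff_\nu+\be),\qquad\|\be\|\lesssim\alpha^3 .
\]
Also, the vectors $\bu_\theta$ are within $O(\alpha)$ of each other. Choose $\alpha_0$ so that their inner products are nonnegative and $\|\be\|\le\alpha/12$. Suppose that every estimator $\hat\by$ satisfies
\begin{equation}\label{hard}
\max_{\bF}P_{\bF}(\|\hat\by-\bF\bff_\nu\|\ge\alpha/6)\ge1/4 .
\end{equation}
Then every estimator of $\bu_\theta$ has, for some $\bF$, error at least $c\varsigma^\nu\alpha$ with probability at least $1/4$. Lemma~\ref{lem3} with $M_0\asymp M$ gives
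\begin{equation}\label{covlb}
\sup_\Theta P_\theta(\cL_T>cM^2\varsigma^{2\nu}\alpha^2)\ge1/5 .
\end{equation}
In the next two steps we construct families that satisfy (\ref{hard}).

\medskip\noindent\emph{Step 3: the term $\omega_{1n}$.}
With $c$ small, let
\[
m=\bigl\lfloor\min\{k^{2/(2-h)},\lambda^{-2}\}/4\bigr\rfloor\ge1,\qquad
\eps=c\lambda/\sqrt m,\qquad\alpha=m\eps,\qquad d_0=m .
\]
Then $m\eps^h\le C/2$, $\alpha\le\alpha_0$, $\alpha^2\asymp\min(1,\omega_{1n})$ and $d\le nM^2$. Divide $d'=m\lfloor d/m\rfloor\ge d/2$ of the leaves into blocks of size $m$. Append $d'$ groups of $G$ components, one group for each of these leaves; the total dimension is at most $p$. For $\pi\in\{1,\ldots,G\}^{d'}$, let component $\pi_i$ of group $i$ have covariance $\eps$ with every leaf in the block of leaf $i$. All other elements of $\bF$ are zero.

The matrix $\bF$ consists of disjoint constant $m\times m$ blocks, so $\|\bF\|=\alpha$ and $\bF\bff_\nu=\alpha d^{-1/2}\bone_\pi$. All covariance matrices involved have eigenvalues in $[1/4,2]$. The divergence of the data from the distribution with $\bF=\bzero$ is therefore at most
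\[
K(n+1)\sum_{j,l}F_{jl}^2=K(n+1)d'c^2\lambda^2\le(d'/16)\log G .
\]
Thus (\ref{fano}) implies (\ref{hard}).

\medskip\noindent\emph{Step 4: the term $\omega_{2n}$.}
Let
\[
\eps^2=\frac{\gamma\log(CD)}{8n},\qquad
m=\Bigl\lfloor\min\Bigl\{\frac{C}{4\eps^h},\frac{\alpha_0}{2\eps}\Bigr\}\Bigr\rfloor,\qquad
\alpha=2m\eps,\qquad d_0=100m^2(CD)^\gamma .
\]
Since $CD\le(nM^2)^2\le p^2$, we have $\eps\to0$, $m\ge1$ and $\alpha^2\asymp\min(1,\omega_{2n})$. Also $d_0\lesssim n(nM^2)^{a/2}$, so $d=o(p)$. Append $d$ components. Following \citet{CZ12}, draw a matrix uniformly from the $d\times d$ zero--one matrices with row sums $m$ and column sums at most $2m$. Multiply its $j$th row by $\eps\xi_j$, where the $\xi_j$'s are independent uniform signs, and use the result as the leaf columns of $\bF$. The requirements of Step 2 hold, and $\bF\bff_\nu=(\alpha/2)d^{-1/2}(\xi_1,\ldots,\xi_d)'$.

Fix $j$ and condition on the other rows of $\bF$. At least $d/2$ leaf columns then have fewer than $2m$ nonzero elements. The support of row $j$ is a uniform $m$-subset of these columns, independent of $\xi_j$. Let $P_+$ and $P_-$ be the resulting mixture distributions of the data for $\xi_j=1$ and $\xi_j=-1$. Let $P_0$ be the distribution with row $j$ replaced by zero.

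Let $\bGamma$ be the covariance matrix of all components other than the $j$th appended one, and let $\ba$ be their covariance vector with that component. If $f_{\ba}$ is the density of one centered training observation, then
\[
\int f_{\ba}f_{\tilde\ba}/f_{\bzero}=(1-\ba'\bGamma^{-1}\tilde\ba)^{-1}.
\]
This follows by whitening and expanding both likelihood ratios by Mehler's formula, which gives the series $\sum_{i\ge0}(\ba'\bGamma^{-1}\tilde\ba)^i$. For $\bx^\circ$ the same identity holds with $\bGamma^{-1}$ replaced by $(4/3)(\bGamma-\bI/4)^{-1}$.

Write $|\cdot|$ for elementwise absolute values. Let $\bpsi$ equal $\sum_i\bff_i$ on the forest and $d^{-1/2}$ on the other components. By (\ref{tri}), $|\bGamma-\bI|\bpsi\le(2\varsigma+\alpha)\bpsi\le(3/8)\bpsi$ componentwise. Neumann series then give
\[
|\bGamma^{-1}|\bpsi\le2\bpsi,\qquad(4/3)|(\bGamma-\bI/4)^{-1}|\bpsi\le4\bpsi .
\]
The vector $\bpsi$ is constant on the leaves. Hence the leaf block of the symmetric matrix $\bH=n|\bGamma^{-1}|+(4/3)|(\bGamma-\bI/4)^{-1}|$ has row sums at most $4n$, and both bilinear forms above are at most $4m\eps^2\le1/2$ in absolute value. Since $(1-x)^{-1}\le e^{2|x|}$ for $|x|\le1/2$,
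\[
1+\chi^2(P_\pm,P_0)\le E\exp(2|\ba|'\bH|\tilde\ba|),
\]
where $\ba$ and $\tilde\ba$ are independent draws of row $j$ with the given sign.

Fix $\ba$, and put $y_l=2\eps(\bH|\ba|)_l$ for each leaf $l$. Then $0\le y_l\le8n\eps^2=\gamma\log(CD)$ and $\sum_ly_l\le m\gamma\log(CD)$. By convexity, $\sum_l(e^{y_l}-1)\le m(CD)^\gamma$. The exponential moment of a sum sampled without replacement is at most that under sampling with replacement \citep[Theorem~4]{Hoeffding}. Therefore
\[
E\exp\Bigl(\sum_{l\in\supp\tilde\ba}y_l\Bigr)\le\{1+2m(CD)^\gamma/d\}^m\le e^{1/50}.
\]
It follows that the total variation distance between $P_+$ and $P_-$ is at most $(e^{1/50}-1)^{1/2}<1/4$. Every estimator of $\xi_j$ thus errs with probability at least $3/8$. The expected number of wrong signs is at least $3d/8$, so at least $d/8$ signs are wrong with probability at least $2/7$. Apply this to the signs of the components of $\hat\by$. On that event $\|\hat\by-\bF\bff_\nu\|^2\ge\alpha^2/32$, which proves (\ref{hard}).

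\medskip\noindent\emph{Step 5: the depth of the forest.}
One of the two families has $\alpha^2\asymp\bar\omega_n$. In both, $\alpha\asymp m\eps$, $m\eps^h\le C$ and $d_0\le100m^2(CD)^\gamma$. Hence $m^{1-h}\alpha^h\lesssim C$, and for that family
\[
\frac{d_0}{q}\lesssim\frac{C^{1+2/(1-h)}}{D^{1-\gamma}\bar\omega_n^{h/(1-h)}} .
\]
Since $\log b\ge(\log C)/3$, we have $\nu\le1+3\{\log(d_0/q)\}_+/\log C$. Thus $\varsigma^{2\nu}\gtrsim\kappa_n$ if $K=6\log(1/\varsigma)$ in the definition of $\kappa_n$. The theorem follows from the larger of the bounds (\ref{meanlb}) and (\ref{covlb}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
(i) By (\ref{kappa}) with $\gamma$ small enough, each of the three conditions gives $\kappa_n\gtrsim1$. The bounds in Theorems~\ref{thm1} and \ref{thm2} then have the same order.

(ii) Sufficiency follows from Theorem~\ref{thm1}, and necessity under the conditions in (i) follows from (i). For the other two cases, suppose that $r_n\gtrsim1$ along a subsequence. Along a further subsequence, either $s\lambda^2\gtrsim1$ or $M^2\bar\omega_n\gtrsim1$. In the first case the bound in Theorem~\ref{thm2} stays away from zero. In the second case, since $D\gtrsim M^2$,
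\[
D^{1-\gamma}\bar\omega_n^{h/(1-h)}\gtrsim M^{2\{1-\gamma-h/(1-h)\}} .
\]
If $h<1/2$, choose $\gamma$ so that this exponent is nonnegative. If $\log M=O(\log C)$, the right-hand side is at least $C^{-K}$. Either way $\kappa_n\gtrsim1$, and the bound in Theorem~\ref{thm2} again stays away from zero. Hence no rule is asymptotically optimal on $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
We work on the event used in the proof of Theorem~\ref{thm1}. Since $g=0$, we have $s=D$ and $\|\bv_0\|_1\lesssim\sqrt D\,M$. Also $k\lambda^2\le Ln^{-h/2}\omega_{2n}$. With $x=\sqrt D\,Ln^{-h/2}$, the bounds (\ref{e2}) and (\ref{e3}) give, for any $u\in[0,1]$,
\[
\|\be_t\|^2\lesssim t^5\rho^tr_n^*\min(1,C^{2t}x)\le t^5\rho^tr_n^*(C^{2t}x)^u .
\]
Take $u=\min\{1,\log(1/\rho)\}/(4\log C)$. Then $C^{2tu}\le\rho^{-t/2}$, so $(\sum_t\|\be_t\|)^2\lesssim r_n^*x^u$. Now (\ref{sum}), Lemma~\ref{lem1} and $M^2\lesssim D$ prove (\ref{refined}).

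In the special case, $r_n=r_n^*\asymp n^\vartheta(n^{-1}\log n)^{1-h}$. Both $D\lambda^2/r_n$ and $DL^2/n^h$ are bounded by a negative power of $n$, which proves (i). If $h>1/2$, then $\vartheta=1-h$ is less than $h$, and $r_n\asymp(\log n)^{1-h}$. Thus (ii) follows from (i).
\end{proof}

\end{document}
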